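\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\gap}{\mathfrak{g}}

\title{Simultaneous Cutoff on Graphs with a Weakly Weighted Random Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

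\begin{document}
\maketitle

\begin{abstract}
A uniform perfect matching of edge weight $\e\to0$ is added to a connected graph with $n$ vertices and bounded degrees. We prove that the random walk has cutoff whenever the first matching edge it crosses has entropy $o(\log n)$ from every starting vertex. This settles the conjecture of Baran, Hermon, \v{S}arkovi\'c and Sousi that $\e\gg1/\log n$ always suffices. On vertex-transitive graphs the entropy condition is also necessary, unless the original graph has cutoff by itself. Both results come from approximating the total variation distance by a first passage probability, for all small $\e$ at once on a single matching.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on a set $V$ of even size $n$, with adjacency matrix $A$, Laplacian $L$ and degrees at most $\Delta$. We add a second layer to this network: a uniform perfect matching, written as an involution $\eta$ of $V$, whose edges have weight $\e\in(0,1]$. The walk $X$ on the result has transition matrix
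\[
P_\e(x,y)=\frac{A(x,y)+\e\one_{y=\eta(x)}}{\deg x+\e}
\]
and is reversible for $\pi_\e(x)\propto\deg x+\e$.

At $\e=1$ this walk has cutoff for every such $G$, by a theorem of Hermon, Sly and Sousi \cite{HSS}. Baran, Hermon, \v{S}arkovi\'c and Sousi \cite{BHSS} asked how small $\e$ may be. They found cutoff for $\e\gg1/\log n$ when the entropy of the walk on $G$ grows linearly, and for $\e=n^{-o(1)}$ when the balls of $G$ grow polynomially. For general $G$ they reached $\e\gg\log\log n/\log n$, and conjectured that $\e\gg1/\log n$ is enough \cite[Theorem 1.7 and Remark 1.8]{BHSS}. Their expander examples show that the conjectured range cannot be enlarged.

Call a step along the matching a \emph{jump}. An \emph{excursion} is the walk up to and including its first jump. It has a duration $\tau$ and an \emph{exit} $Y$, the vertex from which the jump is made, and the law of $(\tau,Y)$ does not involve $\eta$. Write
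\[
R(x,y)=\p_x(Y=y),\qquad h_x=\sum_yR(x,y)\log\frac1{R(x,y)},\qquad
h=\frac1n\sum_xh_x,\qquad h^*=\max_xh_x .
\]
A jump along an edge not seen before lands at a nearly uniform vertex. We therefore take an excursion from a uniform vertex $X_0$, call $\xi=-\log R(X_0,Y)$ its \emph{information}, and let $(\xi_i,\tau_i)_{i\ge1}$ be independent copies of $(\xi,\tau)$. Set
\[
S_k=\sum_{i\le k}\xi_i,\qquad T_k=\sum_{i\le k}\tau_i,\qquad
N(y)=\min\{k\geq0:S_k\ge y\},\qquad T(y)=T_{N(y)} .
\]
The walk should mix when its sequence of exits has probability about $1/n$, that is, at time $T(\log n)$. As $\E\xi=h$, the natural number of jumps and the natural time are
\[
k_\star=\frac{\log n}{h},\qquad t_\star=mk_\star,\qquad\text{where } m=\E\tau .
\]

To make this precise we use the scheme of Fernley and Gerencs\'er \cite{FG} for multiplex networks, which rests on the path weight method of Bordenave, Caputo and Salez \cite{BCS}. The distance to stationarity is read from the path weight of an auxiliary chain. Each estimate is proved on a polylogarithmic grid of layer weights, with a failure probability small enough for a union bound, and is then carried to the weights in between. The layers in \cite{FG} are all random and directed, and the profile found there needs every layer probability to exceed $\log^{-1/3}n$. Here one layer is arbitrary, the walk can backtrack, and $\e$ has no lower bound. We thus measure path weights by excursions rather than by steps, and obtain the small failure probabilities from a maximum flow problem.

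\subsubsection*{Notation}

All limits are as $n\to\infty$ along a sequence of graphs with $\Delta$ fixed, and $n$ is always taken large enough. We write $f\ll g$ for $f=o(g)$, and $f\asymp g$ when $f/g$ is bounded above and below by positive constants. The vertex count $n$ is suppressed as an index, and so is $\e$ when there is no ambiguity.

\section{Main Results}

\begin{definition}
Let
\[
\cD_\e(t)=\max_x\|P_\e^t(x,\cdot)-\pi_\e\|_{\rm TV},\qquad \tmix(\theta)=\min\{t:\cD_\e(t)\le\theta\}.
\]
There is \emph{cutoff} if $\tmix(\theta)/\tmix(1/4)\to1$ in probability for every $\theta\in(0,1)$. It is \emph{at $t_\star$} if also $\tmix(1/4)/t_\star\to1$ in probability.
\end{definition}

The condition $h^*\ll\log n$ is singled out in \cite{BHSS}, and shown there to give cutoff for the two families above. Our first theorem removes all assumptions on the geometry.

\begin{theorem}\label{thm_main}
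Let $I_n\subset(0,1]$ be sets of weights with $\sup I_n\to0$ and $\sup_{\e\in I_n}h^*\ll\log n$. Then for every $\theta\in(0,1)$
\[
\sup_{\e\in I_n}\left|\frac{\tmix(\theta)}{t_\star}-1\right|\stackrel{\p}{\to}0 .
\]
\end{theorem}

We will see in Lemma \ref{lem_excursion} that $h^*=O(1/\e)$, which gives the following.

\begin{corollary}\label{cor_conjecture}
If $1/\log n\ll\e\ll1$, then for every sequence of connected graphs with bounded degrees there is cutoff at $t_\star$.
\end{corollary}

Weights bounded away from $0$ are already covered by \cite{BHSS}, so by passing to subsequences this settles the conjecture. Behind these results is an approximation which holds for all small weights, with or without cutoff.

\begin{theorem}\label{thm_passage}
For each $\delta>0$ there are $\e_0,C>0$, depending only on $\delta$ and $\Delta$, with the following property. Put
\[
a=C\left(1+\sqrt\e\log n\right),\qquad b=\frac C\e\left(1+\log k_\star+\sqrt\e\,k_\star\right).
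\]
With high probability, simultaneously for all $\e\in(0,\e_0]$ and all integers $t\ge0$,
\begin{equation}\label{eq_passage}
\p\big(T(\log n-a)>t+b\big)-\delta\;\le\;\cD_\e(t)\;\le\;\p\big(T(\log n+a)>t-b\big)+\delta .
\end{equation}
\end{theorem}

It also tells us when cutoff fails.

\begin{theorem}\label{thm_criterion}
Let $\e\to0$.
\begin{enumerate}
\item[(a)] If $h\ll\log n$, there is cutoff if and only if
\begin{equation}\label{eq_tail}
\E(\xi;\ \xi>\kappa\log n)\ll h\qquad\text{for every }\kappa>0,
\end{equation}
and it is then at $t_\star$.
\item[(b)] If $h\asymp\log n$, then $\tmix(1/4)=O(1/\e)$ with high probability, and there can be cutoff only if simple random walk on $G$ has cutoff.
\end{enumerate}
\end{theorem}

When $G$ does have cutoff in case (b), both outcomes occur \cite[Theorem 1.5]{BHSS}. The next corollary locates the transition on all vertex-transitive graphs, which was done in \cite{BHSS} under polynomial growth or expansion.

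\begin{corollary}\label{cor_transitive}
Let $G$ be vertex-transitive, let $\e\to0$, and let $H$ be the entropy of simple random walk on $G$ at time $\lceil1/\e\rceil$. If $H\ll\log n$ there is cutoff at $t_\star\asymp\log n/(\e H)$. If simple random walk on $G$ has cutoff along no subsequence, then $H\ll\log n$ is also necessary for cutoff.
\end{corollary}

Under further hypotheses the errors in \eqref{eq_passage} are small enough to give the profile. Let $v^2=\operatorname{Var}(\tau-m\xi/h)$, and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm_profile}
Suppose that $1\ll k_\star\ll1/\e$, that $h^*\asymp h$ and that $v\asymp m$. Then
\[
\sup_{t}\left|\cD_\e(t)-1+\Phi\left(\frac{t-t_\star}{v\sqrt{k_\star}}\right)\right|\stackrel{\p}{\to}0 .
\]
\end{theorem}

\begin{example}
Let $G$ be the cycle, with $\e=n^{-o(1)}$ and $\e\ll\log\log n/\log n$. Then $R(0,y)\asymp\sqrt\e\lambda^{|y|}$ for $|y|\le n/2$, where $\lambda<1$ solves $\lambda+1/\lambda=2+\e$. Hence $h=\frac12\log(1/\e)+O(1)$ and $\operatorname{Var}\xi=O(1)$, while $\tau$ is geometric with mean $1+2/\e$. So $v\sim m$, and the profile is Gaussian with
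\[
t_\star\sim\frac{4\log n}{\e\log(1/\e)},\qquad v\sqrt{k_\star}\sim\frac2\e\sqrt{\frac{2\log n}{\log(1/\e)}} .
\]
\end{example}

\subsubsection*{Organisation of Paper}

Section \ref{sec_approx} compares nearby weights, and compares the walk with one built from independent excursions. Section \ref{sec_cutoff} turns these averaged comparisons into statements about one matching and proves Theorem \ref{thm_passage}. Section \ref{sec_threshold} studies the first passage time and deduces the other results.

\section{Approximation}\label{sec_approx}

We begin with a single excursion. Write $r=\max_{x,y}R(x,y)$, and $\bar d$ for the mean degree of $G$.

\begin{lemma}\label{lem_excursion}
\begin{enumerate}
\item[(a)] $R=\e(L+\e)^{-1}$ is symmetric, stochastic and positive, and $R(x,y)\le R(x,x)$.
\item[(b)] $r\le\max(\sqrt{8\e},2/n)$, and $r\le2/n$ if $\e\le n^{-4}$.
\item[(c)] From any vertex, $\tau$ is dominated by a geometric variable of mean $1+\Delta/\e$. Also $m=1+\bar d/\e$.
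\item[(d)] $\log(1/r)\le-\log R(x,x)\le h_x\le(1+\Delta/\e)\log(\Delta+1)$.
\item[(e)] $\E(\xi-\log n)^+\le1$, and if $h\ge2$ then $\E N(2\log n)\le6k_\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
An excursion from $x$ visits $y$ on average $(L+\e)^{-1}(x,y)(\deg y+\e)$ times, and each visit ends in a jump with probability $\e/(\deg y+\e)$. This gives the formula for $R$, and (c). By the strong Markov property
\begin{equation}\label{eq_hit}
R(x,y)=F(x,y)R(y,y),\qquad F(x,y):=\p_x(X\text{ visits }y\text{ before jumping}),
\end{equation}
and the rest of (a) follows by symmetry.

For (b) let $f=R(x,\cdot)$ and $u=f(x)$, so that $\langle f,Lf\rangle\le\e u$. Suppose $u>2/n$. The set $\{f>u/2\}$ has fewer than $2/u<n$ vertices, so a path of at most $2/u$ edges leads from $x$ out of it. Cauchy--Schwarz on this path gives $\langle f,Lf\rangle\ge u^3/8$, whence $u^2\le8\e$. In the same way $\max f-\min f\le\sqrt{n\e}$, which is at most $1/n$ if $\e\le n^{-4}$.

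The lower bounds in (d) follow from (a). The upper bound holds because an excursion is a sequence of $\tau$ choices, each among at most $\Delta+1$ options. Finally $\p(\xi>\log n+s)\le e^{-s}$, which gives the first part of (e). Thus $\xi\wedge\log n$ has mean at least $h/2$, and Wald's identity for these truncated variables gives $(h/2)\E N(2\log n)\le3\log n$.
\end{proof}

For the rest of this section and the next we fix $\delta\in(0,1/2)$ and take $\e\le\e_0$. Constants $C$ depend only on $\delta$ and $\Delta$, and $O(\delta)$ stands for an absolute multiple of $\delta$. Set
\[
\rho=2r,\qquad K=\lceil6k_\star/\delta\rceil,\qquad C_0=42/\delta^2 .
\]
By Lemma \ref{lem_excursion} we may choose $\e_0$ so that $C_0r\le1/2$. In particular $\rho\le\delta/4$, every value of $\xi$ is at least $2$, and $K\le7k_\star/\delta\le C\log n$.

The following lemma lets us work on a grid, as in \cite[Section 3]{FG}. Since $\e$ can be tiny, our grid is geometric.

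\begin{lemma}\label{lem_grid}
Let $\varphi=\log^{-3}n$ and $(1-\varphi)\e\le\e'\le\e$, and mark quantities at $\e'$ with a prime. Then $k_\star'\le2k_\star$. Moreover, uniformly over matchings, $\e$, $t\le\e^{-1}\log^2n$, $y\le2\log n$ and $s$, we have $\cD_\e(t)-\cD_{\e'}(t)=o(1)$ and
\[
\p(T(y-1)>s)-o(1)\le\p(T'(y)>s)\le\p(T(y+1)>s)+o(1).
\]
\end{lemma}

\begin{proof}
The resolvent identity reads $R'=(\e'/\e)R+(1-\e'/\e)RR'$. By concavity of entropy $h'\ge h/2$, which is the first claim. Corresponding rows of $P_\e$ and $P_{\e'}$ are within $\varphi\e$ in total variation, and so are $\pi_\e$ and $\pi_{\e'}$. This gives the second.

For the third, two excursions from the same vertex can be made identical with probability $1-O(\varphi)$. The resolvent identity gives $\log(R/R')\le2\varphi$ and
\[
\sum_zR(x,z)\log^+\frac{R'(x,z)}{R(x,z)}\le\sum_z\big(R'(x,z)-R(x,z)\big)^+\le\varphi .
\]
At most $2\log n$ excursions are needed to pass any of the levels concerned. With probability $1-o(1)$, therefore, their durations agree and $|S_k-S_k'|\le1$ throughout.
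\end{proof}

Backtracking is handled by lifting the walk to a tree, a version of the quasi-tree of \cite{HSS,BHSS}.

\begin{definition}[Routes]
Fix $\eta$ and a starting vertex $x_0$. A \emph{route} is a sequence of exits $\gamma=(y_1,\dots,y_k)$, with landing points $x_i=\eta(y_i)$ and end $e(\gamma)=x_k$. It is \emph{reduced} if $y_{i+1}\ne x_i$ for $1\le i<k$. The reduced routes form a tree, rooted at the empty route. The \emph{lifted walk} starts at the root and moves at each jump of $X$. From a nonempty $\gamma$ it goes to the parent if the exit is $e(\gamma)$, and in every other case it appends the exit. We put
\[
Q=(1-\rho)\sum_{j\ge0}\rho^jR^{j+1},\qquad
\w(\gamma)=\prod_{i=1}^kQ(x_{i-1},y_i),\qquad \bar\w(\gamma)=(1-\rho)^{-k}\w(\gamma).
\]
\end{definition}

Note that $Q$ is symmetric and stochastic with entries at most $r$, so each step of a route contributes a factor of at most $\rho$ to $\bar\w$.

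\begin{lemma}\label{lem_visit}
For every matching, the lifted walk ever visits a reduced route $\gamma$ with probability at most $\bar\w(\gamma)$.
\end{lemma}

\begin{proof}
Each neighbour of a node corresponds to exactly one exit. So each jump moves towards a given target with conditional probability at most $r$, and by gambler's ruin
\begin{equation}\label{eq_ruin}
\p(\text{ever visit a given neighbour of the current node}\mid\text{past})\le\frac r{1-r}\le\rho .
\end{equation}
On the first visit to $(y_1,\dots,y_{i-1})$ the walk is at $x_{i-1}$. Whenever it leaves this node it returns with probability at most $\rho$, and then to the vertex from which it left. The probability that it ever takes the exit $y_i$ from this node is thus at most $\sum_j\rho^jR^{j+1}(x_{i-1},y_i)$. Multiply over $i$, using the strong Markov property.
\end{proof}

We will need to condition on part of the matching. Let $U$ be a union of known matching edges with $|U|\le n^{1/4}$, let $\eta$ be uniform on $V\setminus U$, and let $\mu$ be a probability measure on $V\setminus U$. The walk \emph{launched from $\mu$} draws $y_0\sim\mu$ and starts at $x_0=\eta(y_0)$. The auxiliary chain which approximates it is the following.

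\begin{definition}[Free walk]
Take independent \emph{cells} $i=1,2,\dots$. Cell $i$ holds a uniform vertex $z_0^i$ and, for each $j\ge1$, an excursion from $z^i_{j-1}$ with exit $z_j^i$, duration $\tau_j^i$ and information $\xi_j^i=-\log R(z^i_{j-1},z^i_j)$. The \emph{free walk} draws $y_0\sim\mu$ and starts in cell $1$. On its $j$th visit to cell $i$ it performs the $j$th excursion of that cell. If $z_j^i\notin\{z_0^i,\dots,z_{j-1}^i\}$, it opens the next unused cell $i'$, links $z_j^i$ to $z_0^{i'}$ and moves there. Otherwise it follows the link already at $z_j^i$. It is \emph{killed} if it exits cell $1$ at $z_0^1$.
\end{definition}

The links form a tree, so the walk always re-enters a cell at the vertex where it left. As $R$ is doubly stochastic, every $z_j^i$ is uniform and every $(\xi_j^i,\tau_j^i)$ has the law of $(\xi,\tau)$. We identify $(\xi_1^i,\tau_1^i)$ with $(\xi_i,\tau_i)$, and call excursions with $j\ge2$ \emph{repeats}.

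\begin{lemma}\label{lem_couple}
Stop the launched walk after $2K$ jumps, or when it is about to exit at $x_0$. Averaging over $\eta$, it can be coupled with the free walk so that with probability $1-O(n^{-1/4})$:
\begin{enumerate}
\item[(a)] the two have the same durations, exits and landing points, and these points avoid $U$;
\item[(b)] any two such points $u,u'$ from different cells are distinct and have $Q(u,u')\le n^{-1/2}$, where $y_0$ counts as a cell of its own.
\end{enumerate}
Two walks launched independently on the same matching, and stopped in this way, cross a common matching edge with probability at most $\max\mu+O(n^{-1/4})$. The edges at their points $y_0$ count as crossed.
\end{lemma}

\begin{proof}
Reveal $\eta$ only when an unrevealed edge is used. Its other end is then uniform on the remaining vertices. We take it to be the vertex $z_0^{i'}$ of the new cell if that is available, and resample otherwise. The walks agree provided that the vertices $z_j^i$, for $i,j\le2K+1$, avoid $U\cup\{y_0\}$ and differ between cells. These vertices are uniform, and independent between cells. Hence $\E Q(u,u')=1/n$ for each pair in (b), and Markov's inequality with a union bound gives a failure probability $O(K^4n^{-1/2})$.

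Two launched walks have the same $y_0$ with probability at most $\max\mu$. If they do not, couple them to independent free walks in the same way.
\end{proof}

Call cell $i$ \emph{clean} if $z_1^i\ne z_0^i$ and it is visited at most once, and write $\zeta_i=-\log Q(z_0^i,z_1^i)$. Once the walk has left a clean cell, the step from $z_0^i$ to $z_1^i$ stays in its reduced route forever.

\begin{lemma}\label{lem_backtrack}
With probability $1-O(\delta)$ the free walk is never killed, it opens every cell, $N(2\log n)\le K$, and:
\begin{enumerate}
\item[(a)] in cells $1,\dots,K$ it performs at most $K$ repeats, of total duration at most $C_0rt_\star$ and total information at most $C_0r\log n$;
\item[(b)] $\sum_{i\le K}(\xi_i-\zeta_i\one_{i\text{ clean}})^+\le C_0r\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \eqref{eq_ruin}, the walk is killed with probability at most $\rho$. Condition on the whole content of cell $i$. Jumps made in other cells still move towards $i$ with conditional probability at most $r$, so $i$ is visited at least $j$ times with conditional probability at most $\rho^{j-1}$. A surviving walk therefore opens every cell. It also follows that the three quantities in (a) have means at most $2\rho K$, $2\rho Km$ and $2\rho Kh$.

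The $i$th term in (b) has mean at most
\[
\E(\xi_i;\ z_1^i=z_0^i)+\E(\xi_i;\ i\text{ visited twice})+\E(\xi_i-\zeta_i)^+\le r\log\frac1r+\rho h+\rho\le3\rho h .
\]
Here we used that $\sum_zR(x,z)\log^+(Q/R)(x,z)\le\sum_z(Q-R)^+(x,z)\le\rho$. Markov's inequality and Lemma \ref{lem_excursion}(e) finish the proof.
\end{proof}

\section{Cutoff}\label{sec_cutoff}

Write $\gap_\e$ for the absolute spectral gap of $P_\e$. We quote the following.

\begin{theorem}[{\cite[Proposition 1.2]{HSS}}]\label{thm_gap}
There is $\alpha=\alpha(\Delta)>0$ such that $\gap_1\ge\alpha$ with high probability.
\end{theorem}

Let $\mathcal E^\pm_\e(f)$ be the sum of $(f(x)\pm f(y))^2$ over all edges, counted with their weights, and let $\|f\|_\e^2=\sum_x(\deg x+\e)f(x)^2$. Then $\gap_\e$ is the largest number such that, for all $f$,
\begin{equation}\label{eq_forms}
\mathcal E_\e^-(f)\ge\gap_\e\min_{s\in\mathbb R}\|f-s\|_\e^2,\qquad\mathcal E_\e^+(f)\ge\gap_\e\|f\|_\e^2 .
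\end{equation}
Since $\mathcal E^\pm_\e\ge\e\mathcal E_1^\pm$ and $\|f\|_\e\le\|f\|_1$, the event of Theorem \ref{thm_gap} gives $\gap_\e\ge\alpha\e$ for all $\e\le1$.

It is therefore enough to spread the walk out at a stopping time. Finishing with the spectral gap goes back to \cite{BLPS}, and doing so from a stopping time to \cite{BHP,BHSS}.

\begin{lemma}\label{lem_smooth}
Suppose $\gap_\e\ge\alpha\e$ and $u\ge2/(\alpha\e)$. Let $\sigma$ be a stopping time, and $E$ an event determined by the walk up to $\sigma$ and by independent randomness. If $\sigma\le t-u$ on $E$, and $\p_x(E,X_\sigma=z)\le B/n$ for all $z$, then
\[
\|P_\e^t(x,\cdot)-\pi_\e\|_{\rm TV}\le\p_x(E^c)+2(\Delta+1)Be^{-\alpha\e u}.
\]
\end{lemma}

\begin{proof}
Let $g=\alpha\e$ and $f=\one_W-\pi(W)$ for some $W\subset V$. Then
\[
f^*:=\sup_{s\ge u}|P^sf|\le\sum_{s\ge u}|P^s(I-P^2)f| .
\]
For $s\ge2/g$ the function $z^s(1-z^2)$ increases on $[0,1-g]$. So the $s$th term has norm at most $2g(1-g)^s$ in $L^2(\pi)$, and $\pi(f^*)\le2e^{-gu}$. By the strong Markov property $|\E_xf(X_t)|\le\p_x(E^c)+\E_x(f^*(X_\sigma);E)$. Conclude using $1/n\le(\Delta+1)\pi(z)$.
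\end{proof}

The event $E$ will be chosen by solving a flow problem, in the setting of $U$ and $\mu$ above.

\begin{definition}[Flows]
A \emph{trajectory} is a sequence $\omega=(y_0,x_0,s_1,y_1,x_1,\dots,s_k,y_k,x_k)$ with $k\le2K$. It has duration $\sum_is_i$, edges $\{y_i,x_i\}$ for $0\le i\le k$, end $x_k$ and weight
\[
p(\omega)=\mu(y_0)\prod_{i=1}^k\p_{x_{i-1}}(\tau=s_i,Y=y_i).
\]
It is \emph{present} if its edges belong to $\eta$, and the launched walk then follows it with probability $p(\omega)$. Fix $B>0$ and a family $\Omega$ of trajectories avoiding $U$, none an initial segment of another. A \emph{flow} is a function $0\le f\le p$ on the present members of $\Omega$ which has mass at most $B/n$ ending at any one vertex, and mass at most $\log^{-4}n$ using any one edge. Let $M=M(\eta)\le1$ be the largest total mass of a flow.
\end{definition}

The bound on edges makes $M$ concentrated, through the following inequality.

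\begin{theorem}[{\cite[Theorem 5.1]{Tal}}]\label{thm_talagrand}
Let $\phi$ be a uniform permutation of a finite set and $\mathcal S$ a nonempty set of permutations. Put
\[
d_T(\phi,\mathcal S)=\sup_{q\ge0,\ \|q\|_2\le1}\ \min_{\psi\in\mathcal S}\ \sum_iq_i\one_{\phi(i)\ne\psi(i)} .
\]
Then $\p(\phi\in\mathcal S)\,\E\exp(d_T(\phi,\mathcal S)^2/16)\le1$.
\end{theorem}

\begin{proposition}\label{prop_concentration}
For all $U,\mu,\Omega$ and $B$ we have $\p(M<\E M-2\delta)\le e^{-\log^2n}$.
\end{proposition}

\begin{proof}
Generate the matching by pairing $\phi(2i-1)$ with $\phi(2i)$ in a uniform ordering $\phi$ of $V\setminus U$. Let $\mathcal S=\{M<\E M-2\delta\}$. As $M\le1$, the event $\{M\ge\E M-\delta\}$ has probability at least $\delta$.

Take $\phi$ in this event, with a maximal flow. Let $q_i$ be the mass using the edge at $\phi(i)$. Each trajectory has at most $2K+1$ edges, so $\|q\|_2^2\le2(2K+1)\log^{-4}n$. Given $\psi\in\mathcal S$, discard every trajectory using an edge absent from the matching of $\psi$. What remains is a flow for $\psi$, so more than $\delta$ was discarded, and hence $\sum_iq_i\one_{\phi(i)\ne\psi(i)}>\delta$. Theorem \ref{thm_talagrand} now gives
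\[
\delta\,\p(\mathcal S)\le\exp\left(-\frac{\delta^2\log^4n}{32(2K+1)}\right),
\]
which suffices because $K\le C\log n$.
\end{proof}

It remains to bound $\E M$, which takes only first and second moments.

\begin{proposition}\label{prop_flow}
Suppose $\max\mu\le\log^{-6}n$. There is $B$ with $\log B\le C(1+\log k_\star+rk_\star)$ such that, for every $s$, some family $\Omega$ of trajectories of duration at most $s$ has
\[
\E M\ge\p\big(T(\log n+C_0r\log n)\le s-C_0rt_\star\big)-O(\delta).
\]
\end{proposition}

\begin{proof}
In this proof we record a reduced route together with its launch and its landing points, as $\gamma=(y_0,x_0,y_1,x_1,\dots,y_k,x_k)$. Call the pairs $\{x_{i-1},y_i\}$ \emph{regular}. Call $\gamma$ \emph{admissible} if $1\le k\le2K$, its vertices are distinct and outside $U$, $\w(\gamma)\le1/n$, and $Q\le n^{-1/2}$ on every pair of distinct vertices of $\gamma$ which is not regular.

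Let $\Omega$ consist of the trajectories of duration at most $s$ which avoid $U$, never exit at $x_0$, end at the first jump where their reduced route has $\w\le1/n$, and have an admissible reduced route at that moment. Such a trajectory ends at the end of its reduced route, since it visits that node for the first time. We start from $f=p$ on the present members of $\Omega$, and remove the mass which breaks a constraint.

\emph{Initial mass.} Work on the events of Lemmas \ref{lem_couple} and \ref{lem_backtrack}, and let $N=N(\log n+C_0r\log n)\le K$. At the end of its first visit to cell $N$, the free walk has made at most $2K$ jumps in time at most $T_N+C_0rt_\star$. Its reduced route then satisfies
\[
-\log\w\ge\sum_{i\le N}\zeta_i\one_{i\text{ clean}}\ge S_N-C_0r\log n\ge\log n .
\]
The first route with $\w\le1/n$ is therefore reached no later, and it is admissible by Lemma \ref{lem_couple}(b). So the expected initial mass is at least the right-hand side of the claim.

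\emph{Edges.} Let $\Lambda(e)$ be the initial mass using the edge $e$. By the last part of Lemma \ref{lem_couple},
\[
\E\sum_e\Lambda(e)^2\le(2K+1)\left(\log^{-6}n+O(n^{-1/4})\right).
\]
The trajectories using an overloaded edge have mass at most $\log^4n\sum_e\Lambda(e)^2$, whose mean is $o(1)$.

\emph{Ends.} Let $\nu(z)$ be the initial mass ending at $z$. By Lemma \ref{lem_visit}, $\nu(z)\le(1-\rho)^{-2K}Z(z)$, where $Z(z)$ is the sum of $\mu(y_0)\w(\gamma)$ over the present admissible routes ending at $z$. We claim that, for each admissible $\gamma$,
\begin{equation}\label{eq_second}
\E\big(Z(e(\gamma))\mid\gamma\text{ present}\big)\le CK^5/n .
\end{equation}
For a present route $\gamma'$ of length $k'$, the number $\mu(y_0')\w(\gamma')$ is the probability of tracing $\gamma'$ in the first $k'$ steps of the chain
\[
y_0'\sim\mu,\qquad x_i'=\eta(y_i'),\qquad y_{i+1}'\sim Q(x_i',\cdot).
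\]

First consider the routes $\gamma'$ with an edge outside $\gamma$. Fix $k'$ and the index $i$ of the last such edge, and reveal $\eta$ along the chain. The edges of $\gamma'$ are distinct, so $x_i'$ is uniform on at least $n/2$ vertices given the past. The remaining steps use only edges of $\gamma$. They are governed by $QJ$, where $J$ is the partial permutation matrix of those edges, and $QJ$ has column sums at most $1$. The chain thus ends at $e(\gamma)$ with probability at most $2/n$. Summing over $i$ and $k'$ gives $O(K^2/n)$.

The other routes $\gamma'$ use only edges of $\gamma$. From each vertex of $\gamma$ there is at most one $Q$-step along a regular pair of $\gamma$. So $O(K^4)$ of these routes make at most one other step, and each has $\w(\gamma')\le1/n$. At any given time, the chain steps between distinct vertices of $\gamma$ which are not a regular pair with conditional probability at most $(4K+2)n^{-1/2}$. Choosing $k'$ and two such times, the routes with two or more of these steps contribute $O(K^5/n)$. This proves \eqref{eq_second}.

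Since $\sum_zZ(z)\le2K$, we obtain $\E\sum_z\nu(z)^2\le CK^6(1-\rho)^{-4K}/n$. The mass at overloaded ends is at most $(n/B)\sum_z\nu(z)^2$. Its mean is at most $\delta$ for $B=CK^6(1-\rho)^{-4K}/\delta$, which has the stated size.
\end{proof}

Next we show that the walk from any vertex soon reaches a launch to which Proposition \ref{prop_flow} applies. Treating the worst start by a short initial phase follows \cite{BCS,BLP}.

\begin{proposition}\label{prop_escape}
Fix $x$ and $\e$. One can reveal edges of $\eta$ one at a time, covering a set $U$ with $|U|\le n^{1/4}$, so that the following holds with probability $1-O(n^{-3/2})$. There is a stopping time $\sigma_0$ for the walk from $x$, at which a jump is made, such that:
\begin{enumerate}
\item[(a)] all earlier jumps use revealed edges;
\item[(b)] $\E_x\sigma_0\le C\e^{-1}(1+\log k_\star)$;
\item[(c)] the exit of this jump is outside $U$ with probability at least $1-\delta$, and given this its law $\mu$ is determined by the revealed edges and has $\max\mu\le\log^{-6}n$.
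\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta=\log^{-7}n$. Call a reduced route from $x$ \emph{heavy} if $\bar\w\ge\beta$, and \emph{light} otherwise. Heavy routes have length at most $\ell=\log(1/\beta)/\log(1/\rho)$. For every matching there are at most $(\ell+1)(1-\rho)^{-\ell}/\beta\le(\ell+1)\beta^{-2}$ of them, a polylogarithmic number. Put
\[
\cN(u)=\{u\}\cup\{u':Q(u,u')\ge n^{-1/10}\},\qquad\text{so that }|\cN(u)|\le2n^{1/10}.
\]
If $\gamma y$ is heavy then $y\in\cN(e(\gamma))$.

We grow a subtree $\cA$ from the root by examining, in turn, each heavy child $\gamma y$ of a member $\gamma$. If $\eta(y)$ is already revealed we reject the child. Otherwise we reveal $\eta(y)$, and call this vertex \emph{unlucky} if $\cN(\eta(y))$ meets $\cN(e(\gamma'))$ for some $\gamma'\in\cA$. We reject the child if $\eta(y)$ is unlucky, and add it to $\cA$ if not. The sets $\cN(e(\gamma))$, $\gamma\in\cA$, are then disjoint.

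Each reveal is unlucky with conditional probability at most $n^{-4/5+o(1)}$. So with probability $1-O(n^{-3/2})$ there is at most one unlucky vertex, which we now assume. By disjointness, a child $\gamma y$ can find $y$ already revealed only if $y$ is the unlucky vertex, and this happens for at most one $\gamma$. Hence at most two routes are rejected.

Let $\sigma_0$ be the time at which the lifted walk leaves $\cA$. Then (a) holds. By Lemma \ref{lem_visit}, it leaves to a rejected route with probability at most $2\rho\le\delta/2$. It leaves to a given light child $\gamma y$ with probability at most $\min(\beta,2Q(e(\gamma),y))$. At most one $\gamma\in\cA$ has $y\in\cN(e(\gamma))$, so the probability of leaving to a light route by the exit $y$ is at most
\[
\beta+2|\cA|n^{-1/10}\le2\beta .
\]
If $y\in U$ is not the unlucky vertex, the term $\beta$ can be dropped, because for that one $\gamma$ the route $\gamma y$ is heavy or not reduced. Summing over $U$, the walk leaves to a light route by an exit in $U$ with probability $o(1)$. Rejected routes have their last exits in $U$, so (c) follows, with $\max\mu\le4\beta$.

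The depth of the lifted walk has drift at least $1-2r\ge1/2$ per jump, so $\E_x\sigma_0\le2(\ell+1)(1+\Delta/\e)$. If $\e\le\log^{-1/2}n$, then $\ell\le C$ by Lemma \ref{lem_excursion}(b). Otherwise $k_\star\ge\sqrt{\log n}/C$ by Lemma \ref{lem_excursion}(d), while $\ell\le7\log\log n$. In both cases $\ell\le C(1+\log k_\star)$, which gives (b).
\end{proof}

The lower bound is a count of heavy paths, as in \cite{BCS,FG}.

\begin{proposition}\label{prop_lower}
Fix $\e$ and $t$, and let $a_0=\log(2(\Delta+1)/\delta)+C_0r\log n$. With probability at least $1-e^{-\log^2n}$,
\[
\cD_\e(t)\ge\p\big(T(\log n-a_0)>t+C\e^{-1}(1+\log k_\star)\big)-O(\delta).
\]
\end{proposition}

\begin{proof}
Let $\lambda=2(\Delta+1)/(\delta n)$, and let $W_k=\prod_{i\le k}R(x_{i-1},y_i)$ be the probability of the first $k$ exits, without reduction. Let $E$ be the event that the first jump after time $t$ has an index $k\le2K$ with $W_k\ge\lambda$. As $W_{k+1}\le W_k/2$, the number of routes from $x$ of probability at least $\lambda$ is
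\[
\E_x\sum_kW_k^{-1}\one_{W_k\ge\lambda}\le2/\lambda .
\]
On $E$, the first exit after time $t$ therefore lies in a fixed set of at most $2/\lambda$ vertices. This exit has law $P^t(x,\cdot)R$, whereas $\pi R\le(\Delta+1)/n$ gives the set mass at most $\delta$. Hence $\cD_\e(t)\ge\p_x(E)-\delta$ for every $x$.

Take $U=\emptyset$, $\mu$ uniform and $B=n$, and let $\Omega$ be the trajectories realising $E$, stopped at the first jump after time $t$. For every matching, each exit of the launched walk is uniform. So no edge carries more than $2(2K+1)/n$, the weights $p$ form a flow, and $M=n^{-1}\sum_x\p_x(E)$.

Let $N=N(\log n-a_0)$, which we may assume is positive. On the event of Lemma \ref{lem_backtrack}, the excursions of the free walk before it opens cell $N$ number at most $2K$. They have total duration at least $T_{N-1}$, and total information at most $S_{N-1}+C_0r\log n\le\log(1/\lambda)$. By Lemma \ref{lem_couple} we get $\E M\ge\p(T_{N-1}>t)-O(\delta)$. By Lemma \ref{lem_excursion}(c), $\max_{i\le K}\tau_i\le C\e^{-1}(1+\log k_\star)$ with probability at least $1-\delta$, which lets us replace $T_{N-1}$ by $T_N$. Now apply Proposition \ref{prop_concentration}.
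\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_passage}]
It is enough to prove \eqref{eq_passage} with $O(\delta)$ in place of $\delta$, and enlarging $a$ or $b$ only weakens it. We use the event of Theorem \ref{thm_gap} when applying Lemma \ref{lem_smooth}, and we first remove two easy ranges.

If $\e\le n^{-4}$ then $r\le2/n$. Lemma \ref{lem_smooth} at the first jump gives $\cD_\e(t)\le2\delta$ for $t\ge C/\e$, which is the upper bound. Also $N(\log n-a)\le1$, so the left side of \eqref{eq_passage} is at most $\p(\tau>b)-\delta\le0$.

If $t\ge\e^{-1}\log^2n$, then $\cD_\e(t)\le\delta$ by Lemma \ref{lem_smooth} with $\sigma=0$ and $B=n$. Also $\p(T(\log n)>t)\le6t_\star/t\le\delta$, so again both bounds hold.

Now take the $O(\log^4n)$ weights $\e_0(1-\log^{-3}n)^j$, $j\ge0$, which exceed $n^{-4}/2$. Fix one of them, a time $t\le n^5$ and a vertex $x$. Reveal edges as in Proposition \ref{prop_escape}, after which $\eta$ is uniform on $V\setminus U$. With $B$ from Proposition \ref{prop_flow}, put
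\[
s_0=C\e^{-1}(1+\log k_\star),\qquad u=C\e^{-1}(1+\log B),\qquad s=t-s_0-u,
\]
where $C$ is large enough that $\p_x(\sigma_0>s_0)\le\delta$ and that the last term in Lemma \ref{lem_smooth} is at most $\delta$. Take the family $\Omega$ of Proposition \ref{prop_flow} for this $s$, and a maximal flow $f$.

If the exit at $\sigma_0$ is outside $U$, the walk continues as a walk launched from $\mu$. If it then follows some $\omega\in\Omega$, we stop it at the end of $\omega$ and accept with probability $f(\omega)/p(\omega)$. Let $E$ be the event that we accept and $\sigma_0\le s_0$. Then $\p_x(E)\ge M-2\delta$. On $E$ we stop by time $t-u$, and at each vertex with probability at most $B/n$. Lemma \ref{lem_smooth} and Propositions \ref{prop_concentration} and \ref{prop_flow} give
\[
\|P_\e^t(x,\cdot)-\pi_\e\|_{\rm TV}\le\p\big(T(\log n+C_0r\log n)>t-s_0-u-C_0rt_\star\big)+O(\delta).
\]
The failure probability is $O(n^{-3/2})$ for each pair $(x,\e)$, plus $e^{-\log^2n}$ for each triple $(x,\e,t)$, and these sum to $o(1)$. Proposition \ref{prop_lower} also survives the union bound. Since $r\le\sqrt{8\e}+2/n$ and $m\asymp1/\e$, we have \eqref{eq_passage} on the grid.

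Finally, any $\e\in[n^{-4},\e_0]$ has a grid weight $\e'\le\e$ to which Lemma \ref{lem_grid} applies. That lemma transfers both bounds to $\e$, at the cost of a larger $C$.
\end{proof}

\section{Threshold}\label{sec_threshold}

In this section $\e\to0$, so that $h\to\infty$ by Lemma \ref{lem_excursion}. To prove Theorem \ref{thm_main} we must exclude that rare excursions of large information carry a positive share of $h$. We use the Green metric of Blach\`ere and Brofferio \cite{BB}, here for the walk killed at its first jump, with an argument in the style of Hoffmann-J{\o}rgensen \cite{HJ}.

\begin{lemma}\label{lem_metric}
For $\lambda\ge4h^*$ and integers $j\ge1$,
\[
\E(\xi-\lambda-2h^*)^+\le\frac{4hh^*}{\lambda},\qquad\p(\xi>10jh^*)\le2^{-j}.
\]
\end{lemma}

\begin{proof}
With $F$ as in \eqref{eq_hit}, let
\[
d(x,y)=-\frac12\log\big(F(x,y)F(y,x)\big)=\log\frac{\sqrt{R(x,x)R(y,y)}}{R(x,y)} .
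\]
This is symmetric, and it satisfies the triangle inequality because $F(x,z)\ge F(x,y)F(y,z)$. Across an edge of $G$ it is at most $\log(\Delta+1)\le h^*$. By Lemma \ref{lem_excursion}(d),
\[
d(x,y)\le-\log R(x,y)\le d(x,y)+h^*,
\]
and in particular $\E_xd(x,Y)\le h_x$.

Start an excursion at $x$, and let $\sigma$ be the first time before the jump at which $d(x,X_\sigma)>\lambda$. If there is such a time, what remains is an excursion from $X_\sigma$. So $d(X_\sigma,Y)$ has conditional mean at most $h^*$, and is below $\lambda/2$ with conditional probability at least $1/2$. Therefore
\[
\p_x(\sigma<\tau)\le2\,\p_x\big(d(x,Y)>\lambda/2\big)\le4h_x/\lambda .
\]
Moreover $-\log R(x,Y)\le\lambda+2h^*+\one_{\sigma<\tau}\,d(X_\sigma,Y)$. Averaging over $x$ gives the first bound.

For the second take $\lambda=8h^*$, so that $\p_x(\sigma<\tau)\le1/2$ for every $x$. Restarting at $\sigma$ repeatedly, we find $\p_x(d(x,Y)>9jh^*)\le2^{-j}$.
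\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}(a)]
Here $k_\star\to\infty$. For each fixed $\delta$ we thus have $a\ll\log n$ and $b\ll t_\star$ in Theorem \ref{thm_passage}. Since $\operatorname{Var}\tau=O(m^2)$, for fixed $s>0$ we have $T_{\lfloor sk_\star\rfloor}/t_\star\to s$ in probability.

Assume \eqref{eq_tail}, and let $k=\lfloor sk_\star\rfloor$. The terms of $S_k$ exceeding $\kappa\log n$ have total mean $o(\log n)$. The sum of the others has variance at most $kh\kappa\log n\le s\kappa\log^2n$. As $\kappa$ is arbitrary, $S_k/\log n\to s$ in probability. It follows that
\begin{equation}\label{eq_lln}
N(\log n\pm a)/k_\star\stackrel{\p}{\to}1,\qquad T(\log n\pm a)/t_\star\stackrel{\p}{\to}1,
\end{equation}
and \eqref{eq_passage} gives cutoff at $t_\star$.

If \eqref{eq_tail} fails, there are $\kappa,c>0$ with $\E(\xi;\xi>\kappa\log n)\ge ch$ along a subsequence. Let $q=\p(\xi>\kappa\log n)$. By Lemma \ref{lem_excursion}(e) we have $q\log n+1\ge ch$, so $qk_\star\ge c/2$. Hence, for some $c'>0$,
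\[
\p\big(S_{\lfloor k_\star/4\rfloor}\ge2\log n\big)\ge\p\big(\operatorname{Bin}(\lfloor k_\star/4\rfloor,q)\ge2/\kappa\big)\ge c' .
\]
On the other hand, $\p(S_{\lfloor k_\star/2\rfloor}<\log n-a)\ge1/2-o(1)$ by Markov's inequality. Taking $\delta$ small in \eqref{eq_passage}, with high probability along the subsequence
\[
\tmix(1-c'/2)\le0.3\,t_\star,\qquad\tmix(1/3)\ge0.4\,t_\star,
\]
so there is no cutoff.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take any sequence $\e\in I_n$, and apply Lemma \ref{lem_metric} with $\lambda=\frac\kappa4\log n$. This gives
\[
\E(\xi;\ \xi>\kappa\log n)\le2\,\E\left(\xi-\frac\kappa2\log n\right)^+\le\frac{32h^*}{\kappa\log n}\,h\ll h .
\]
So \eqref{eq_lln} holds, along with $b\ll t_\star$. These statements do not involve the matching and hold along every sequence, so they hold uniformly over $I_n$. The theorem follows since \eqref{eq_passage} holds for all weights on one event.
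\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}(b)]
Now $k_\star$ is bounded, so $b$ and $\E T(2\log n)$ are $O(1/\e)$. The bound on $\tmix(1/4)$ follows from \eqref{eq_passage}.

Suppose there is cutoff. By a diagonal argument we can fix a deterministic sequence of matchings which has cutoff and for which $t_n:=\tmix(1/4)=O(1/\e)$. Bounded degrees force $t_n\to\infty$. The inequality $\tmix(\theta)\ge(\gap_\e^{-1}-1)\log(1/(2\theta))$ of \cite[Theorem 12.5]{LP} then gives $\gap_\e t_n\to\infty$.

Simple random walk on $G$ is the case $\e=0$. We have $\mathcal E_0^\pm(f)\ge\mathcal E_\e^\pm(f)-2\e\|f\|_0^2$ and $\|f\|_0\le\|f\|_\e$. So \eqref{eq_forms} gives $\gap_0\ge\gap_\e-2\e$, and hence $\gap_0t_n\to\infty$. Furthermore $\pi_\e/2\le\pi_0\le2\pi_\e$, and entrywise
\[
P_0^t\le(1+\e)^tP_\e^t\le CP_\e^t\qquad\text{for }t\le2t_n .
\]

Fix $s\in(0,1)$. At time $(1-s)t_n$, for some start, the walk $P_\e$ puts mass $1-o(1)$ on a set of $\pi_\e$-measure $o(1)$. By the comparisons above, so does $P_0$, and the set has $\pi_0$-measure $o(1)$. At time $(1+s)t_n$, from every start, the law of the walk $P_0$ is at most $2C\pi_0$ apart from mass $o(1)$. As $\gap_0t_n\to\infty$, a further $st_n$ steps bring it within $o(1)$ of $\pi_0$. Thus $P_0$ has cutoff at $t_n$.
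\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_transitive}]
By transitivity and Lemma \ref{lem_transitive}, $h^*=h\asymp H$. If $H\ll\log n$ we apply Theorem \ref{thm_main}. Otherwise $h\asymp\log n$ along a subsequence, to which we apply Theorem \ref{thm_criterion}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_profile}]
Fix $\delta$. Since $1\ll k_\star\ll1/\e$, we have $a/h\ll\sqrt{k_\star}$ and $b\ll m\sqrt{k_\star}$. Let $N=N(\log n\pm a)$, which satisfies \eqref{eq_lln} because $h^*\asymp h\ll\log n$. Write
\[
T_N=\frac mhS_N+\sum_{i\le N}\Big(\tau_i-\frac mh\xi_i\Big).
\]
By Lemmas \ref{lem_excursion}(c) and \ref{lem_metric}, the variables $\tau/m$ and $\xi/h$ have exponential tails uniformly in $n$. With high probability the overshoot of $S_N$ is at most $\max_{i\le2k_\star}\xi_i=O(h\log k_\star)$. So the first term is $t_\star+o(m\sqrt{k_\star})$ with high probability.

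The summands in the second term are centred with variance $v^2\asymp m^2$. By Kolmogorov's maximal inequality, replacing $N$ with $\lfloor k_\star\rfloor$ changes the sum by a quantity which is $o(m\sqrt{k_\star})$ in probability. Lyapunov's theorem now shows that $(T_N-t_\star)/(v\sqrt{k_\star})$ is asymptotically standard normal. As $\Phi$ is continuous the distribution functions converge uniformly. Insert this in \eqref{eq_passage} and let $\delta\to0$.
\end{proof}

\begin{thebibliography}{BLPS18}

\bibitem[BH\v{S}S23]{BHSS} Z. Baran, J. Hermon, A. \v{S}arkovi\'c and P. Sousi. Phase transition for random walks on graphs with added weighted random matching. arXiv:2306.13077, 2023. Numbering refers to the arXiv version.

\bibitem[BHP17]{BHP} R. Basu, J. Hermon and Y. Peres. Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.} 45, 2017.

\bibitem[BLP19]{BLP} A. Ben-Hamou, E. Lubetzky and Y. Peres. Comparing mixing times on sparse random graphs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.

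\bibitem[BLPS18]{BLPS} N. Berestycki, E. Lubetzky, Y. Peres and A. Sly. Random walks on the random graph. \emph{Ann. Probab.} 46, 2018.

\bibitem[BB07]{BB} S. Blach\`ere and S. Brofferio. Internal diffusion limited aggregation on discrete groups having exponential growth. \emph{Probab. Theory Related Fields} 137, 2007.

\bibitem[BCS18]{BCS} C. Bordenave, P. Caputo and J. Salez. Random walk on sparse random digraphs. \emph{Probab. Theory Related Fields} 170, 2018.

\bibitem[FG24]{FG} J. Fernley and B. Gerencs\'er. Simultaneous cutoff on the multitype configuration model. arXiv:2403.11213, 2024.

\bibitem[HSS22]{HSS} J. Hermon, A. Sly and P. Sousi. Universality of cutoff for graphs with an added random matching. \emph{Ann. Probab.} 50, 2022. arXiv:2008.08564.

\bibitem[Hof74]{HJ} J. Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.} 52, 1974.

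\bibitem[LP17]{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem[Tal95]{Tal} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81, 1995.

\end{thebibliography}

\appendix
\section{Appendix}

\begin{lemma}\label{lem_transitive}
Let $G$ be vertex-transitive and $\e\to0$. Let $H(j)$ be the entropy of $P_0^j(x,\cdot)$, and $s=\lceil1/\e\rceil$. Then $h\asymp H(s)$.
\end{lemma}

\begin{proof}
With $q=\e/(\bar d+\e)$, the exit of an excursion is the position of simple random walk at an independent time $J$, where $\p(J=j)=q(1-q)^j$ for $j\ge0$. The function $H$ is nondecreasing and subadditive. By concavity of entropy,
\[
h\ge\E H(J)\ge(1-q)^sH(s)\ge e^{-2}H(s).
\]

In the other direction, $J$ has entropy at most $\log(e/q)$, and $\E H(J)\le(1+\E J/s)H(s)\le(1+\Delta)H(s)$. As also $h\le\log n$, we get
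\[
h\le\Gamma+C+(1+\Delta)H(s),\qquad\text{where }\Gamma=\min\big(\log(1/\e),\log n\big).
\]
The return probability $P_0^{2j}(x,x)$ is nonincreasing in $j$, so
\[
r\ge\sum_{j\le s}q(1-q)^{2j}P_0^{2j}(x,x)\ge P_0^{2s}(x,x)/C .
\]
By Jensen's inequality and Lemma \ref{lem_excursion}(b),
\[
H(s)\ge-\log P_0^{2s}(x,x)\ge\log(1/r)-C\ge\Gamma/2-C .
\]
Since $\Gamma\to\infty$, this gives $h\le CH(s)$.
\end{proof}

\end{document}
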